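\documentclass{amsart}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\RR}{\mathbb R}
\newcommand{\EE}{\mathbb E}
\newcommand{\cE}{\mathcal E}
\newcommand{\cL}{\mathcal L}
\newcommand{\cA}{\mathcal A}
\newcommand{\cH}{\mathcal H}
\newcommand{\cV}{\mathcal V}
\newcommand{\cD}{\mathcal D}
\newcommand{\cN}{\mathcal N}
\newcommand{\eps}{\varepsilon}

\begin{document}
\title[Gevrey smoothing stops at analyticity]
{The Gevrey regularizing effect of the homogeneous Boltzmann equation
with hard potentials stops at analyticity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The Gevrey smoothing conjecture asserts that solutions of the homogeneous
Boltzmann equation with an angular singularity of order $2s$ belong to
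$G^{1/(2s)}$ for positive time. We disprove it for every hard potential
with $s>1/2$, and show that generic solutions near equilibrium have
Gevrey index at least $\max\{1,1/(2s)\}$. For hard spheres and a family
of non-cutoff kernels we also prove that the nonlinear flow preserves
mixtures of Maxwellians, and that a non-Maxwellian mixture of any size
acquires a finite radius of analyticity instantly and keeps it for ever.
The proofs rest on a sign property of the collision operator.
\end{abstract}

\maketitle

\section{Introduction}

We study the Cauchy problem
\begin{equation}\label{1.1}
\partial_t f=Q(f,f),\quad v\in\RR^3,\ t>0;\qquad f|_{t=0}=f_0\ge0,
\end{equation}
for the Boltzmann operator
\[
Q(g,f)=\int_{\RR^3}\int_{\mathbb S^2}B\,\{g(v'_*)f(v')-g(v_*)f(v)\}\,
d\sigma\,dv_* .
\]
Here $v',v'_*=\frac12(v+v_*)\pm\frac12|v-v_*|\sigma$, and $d\sigma$ is the
uniform probability measure. If $\theta$ is the angle between $v-v_*$ and
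$\sigma$, then $x=\sin^2(\theta/2)$ is uniformly distributed on $[0,1]$.
We consider hard potentials,
\begin{equation}\label{1.2}
B=|v-v_*|^{\gamma}\,b(x),\qquad 0<\gamma<2,
\end{equation}
with the non-cutoff condition
\begin{equation}\label{1.3}
c\,x^{-1-s}\,{\bf 1}_{\{x\le1/2\}}\le b(x)\le C\,x^{-1-s},\qquad 0<s<1 .
\end{equation}
This is the usual singularity $b\sin\theta\approx\theta^{-1-2s}$. We write
$M_T=(2\pi T)^{-3/2}e^{-|v|^2/2T}$, $M=M_1$ and
$\hat f(\xi)=\int e^{-iv\cdot\xi}f\,dv$.

For $f\in L^2(\RR^3)$ and $\beta>0$ let
\[
R_\beta(f)=\sup\big\{r\ge0;\ e^{r|D_v|^\beta}f\in L^2(\RR^3)\big\}.
\]
The Gevrey class $G^\nu$ consists of the functions with $R_{1/\nu}(f)>0$.
The number $R_1(f)$ is the radius of analyticity. The classes $G^\nu$ with
$\nu<1$ are called ultra-analytic, and their elements have $R_1=\infty$.

Lekrine and Xu \cite{LX} proved that, for $s'<s<1/2$, weak solutions of
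Kac's equation and radial solutions of \eqref{1.1} with $\gamma=0$ enter
$G^{1/(2s')}$. The expected index was that of the fractional heat
equation. The conjecture goes back to Desvillettes and Wennberg \cite{DW},
and Barbaroux, Hundertmark, Ried and Vugalter \cite{BHRV} formulate it as
follows: \emph{every weak solution of the non-cutoff equation \eqref{1.1}
whose datum has finite mass, energy and entropy is in $G^{1/(2s)}$ for all
$t>0$.} For $s>1/2$ this predicts ultra-analyticity. We show that the
prediction is wrong for all hard potentials.

For small $\eps_1>0$, let $\cD$ be the set of $f_0\ge0$ which have the
mass, momentum and energy of $M$ and satisfy
$\|M^{-1/2}(f_0-M)\|_{L^2}\le2\eps_1$. This norm makes $\cD$ a complete
metric space. Each $f_0\in\cD$ generates a global nonnegative solution
\cite{GS}, which is smooth for $t>0$ \cite{DLL}.

\begin{theorem}\label{th1}
Assume \eqref{1.2} and \eqref{1.3}, and let $\eps_1$ be small enough. For
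$0<\eps\le\eps_1$ let $f^\eps$ be the solution with datum
\[
f_0^\eps=\Big(1+\frac\eps8\,\big(|v|^4-10|v|^2+15\big)\Big)M\in\cD .
\]
\begin{enumerate}
\item[(i)] If $s>1/2$, there is a constant $C$ such that
\[
\int_0^{\eps_1}R_1\big(f^\eps(t)\big)\,d\eps\le C\qquad\text{for all }t>0 .
\]
In particular the Gevrey smoothing conjecture is false.
\item[(ii)] For any $0<s<1$ and any $t>0$, the function $f^\eps(t)$ is in
no ultra-analytic class, for almost every $\eps$.
\end{enumerate}
\end{theorem}

Note that the datum $f^\eps_0$ and the equilibrium $M$ are both in
$G^{1/2}$. The symmetry of this example is not essential.

\begin{theorem}\label{th2}
Under the same assumptions, there is a dense $G_\delta$ set of data in
$\cD$ whose solutions satisfy, for almost every $t>0$,
\[
f(t)\notin G^\nu\qquad\text{for all }\ \nu<\max\Big\{1,\frac1{2s}\Big\}.
\]
\end{theorem}

Chen, Li and Xu \cite{CLX} proved that small solutions enter
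$G^{\max\{1,1/(2s)\}}$. Their index therefore cannot be lowered for any
$s\in(0,1)$.

For some explicit kernels, including hard spheres, we can treat large data
and all times. By Bernstein's theorem, the mixtures below are completely
monotone functions of $|v|^2$.

\begin{theorem}\label{th3}
Let $B$ be given by \eqref{1.2}, with either
\begin{enumerate}
\item[(a)] $b=1$; or
\item[(b)] $b=x^{-1-s}=\sin^{-2-2s}(\theta/2)$, where $0<s<1$ and
$\gamma\le1-s$.
\end{enumerate}
Let $f_0=\int M_T\,\mu_0(dT)$ be bounded, where $\mu_0$ is a probability
measure on an interval $(0,T^*]$. Then \eqref{1.1} has a global weak
solution, conserving mass, momentum and energy, of the form
\[
f(t)=\int M_T\,\mu_t(dT),\qquad \|f(t)\|_{L^\infty}\le\|f_0\|_{L^\infty},
\]
where the $\mu_t$ are probability measures on $(0,T^*]$. If $f_0$ is not a
Maxwellian, then for every $t>0$ there is $C_t$ such that
\begin{equation}\label{1.4}
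\hat f(t,\xi)\ge e^{-C_t(1+|\xi|)}\qquad\text{for all }\xi\in\RR^3 .
\end{equation}
Hence $R_1(f(t))<\infty$ for every $t>0$.
\end{theorem}

\begin{remark}
In case {\rm(a)} this is the unique energy conserving solution \cite{MW}.
So a hard sphere gas started from a mixture of two different Maxwellians
has a finite radius of analyticity at all positive times. Case {\rm(b)}
contains the exponents $\gamma=1-4s>0$ of the inverse power laws. It also
contains every $s>1/2$ when $\gamma$ is small, and then \eqref{1.4}
contradicts the conjecture for large data and at all times. We do not know
whether \emph{every} non-Maxwellian solution has a finite radius of
analyticity.
\end{remark}

For $\gamma=0$ the picture is the opposite one. Gevrey and ultra-analytic
bounds are propagated \cite{DFT}. Analytic smoothing of radial solutions is
proved in \cite{GN}, and Gelfand--Shilov smoothing near equilibrium in
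\cite{GLX}. The conjecture itself is proved in \cite{BHRV}, with additional
moments when $s$ is close to $1$. For hard potentials, the earlier results
known to us give regularity and not obstructions to it, and none goes
beyond analyticity; see \cite{ZY} for solutions with Maxwellian decay, and
\cite{DLL,CLX,LLW} near equilibrium. For soft potentials, slow decay of the
datum is known to limit the smoothing \cite{HJ}. The obstruction found here
has nothing to do with the tails. When $0<\gamma<2$, the collision of two
different Maxwellians creates, with a positive sign, Maxwellians colder
than both, and this process repeats itself.

Several of our tools are classical. Generating functions for the bracket
integrals are used in \cite{CC}, and expansions of isotropic solutions in
Maxwellians in \cite{Bo,EE}. The logarithmic test function of Section
\ref{s3} is Moser's \cite{Mo}. Section \ref{s4} uses the principle behind
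Hartogs' lemma. The doubling argument of Section \ref{s5} is similar to the
one in \cite{MS}.

\section{Analysis of the collision operator on Maxwellians}\label{s2}

We put $\alpha=\gamma/2$. Let $U,W$ be independent standard Gaussian
vectors in $\RR^3$, and let $c_\gamma=\EE|W|^\gamma$. Given temperatures
$T_1,T_2$, set
\begin{equation}\label{2.1}
S=T_1+T_2,\quad T_0=\frac{T_1T_2}{S},\quad z_i=T_i-T_0=\frac{T_i^2}{S},\quad
z(x)=(1-x)z_1+xz_2 .
\end{equation}
In the next two statements $\gamma=0$ and $\gamma=2$ are allowed, and so is
$b=1$.

\begin{lemma}\label{l2.1}
Let $\varphi\in C_b^2(\RR^3)$ and
$\Psi(z)=\EE\big[|W|^\gamma\varphi(\sqrt{T_0}\,U+\sqrt z\,W)\big]$. Then
\begin{multline}\label{2.2}
\int\big\{Q(M_{T_2},M_{T_1})+Q(M_{T_1},M_{T_2})\big\}\varphi\,dv\\
=S^\alpha\int_0^1b(x)\big\{\Psi(z(x))+\Psi(z(1-x))-\Psi(z_1)-\Psi(z_2)\big\}dx .
\end{multline}
\end{lemma}

\begin{proof}
We use $\int Q(g,f)\varphi=\int B\,g(v_*)f(v)(\varphi(v')-\varphi(v))$,
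where the azimuth of $\sigma$ is integrated first. Let $v,v_*$ be
independent, with densities $M_{T_1},M_{T_2}$, and let $p=T_1/S$. We can
write $u=v-v_*=\sqrt S\,W$ and $v=\sqrt{T_0}\,U+pu$. Then
\[
v'-\sqrt{T_0}\,U=\big(p-\tfrac12\big)u+\tfrac12|u|\sigma .
\]
Since $\cos\theta=1-2x$, the squared length of this vector is
$|u|^2\{(1-x)p^2+x(1-p)^2\}=z(x)|W|^2$. Given $|u|$ and $x$, its direction
is uniformly distributed and independent of $U$. So the first term on the
left of \eqref{2.2} equals
$S^\alpha\int b(x)\{\Psi(z(x))-\Psi(z_1)\}dx$. Exchanging $T_1$ and $T_2$
gives the second.
\end{proof}

Let $\cH=L^2(M\,dv)$, with norm $\|\cdot\|$. The linearized operator is
$\cL h=-M^{-1}\{Q(M,Mh)+Q(Mh,M)\}$. Its quadratic form is
\[
\cE^\gamma(h,h)=\frac14\int B\,M(v)M(v_*)\,
|h(v')+h(v'_*)-h(v)-h(v_*)|^2\,d\sigma\,dv\,dv_* .
\]
The Sonine polynomials $\ell_n=L^{(1/2)}_n(|v|^2/2)$ are defined by
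\[
h_p:=\frac{M_{1-p}}{M}=\sum_{n\ge0}p^n\ell_n,\qquad |p|<1 .
\]
They form an orthogonal basis of the radial functions in $\cH$, and
\begin{equation}\label{2.3}
\rho_n:=\|\ell_n\|^2=\frac{(3/2)_n}{n!}\approx(1+n)^{1/2},\qquad
\widehat{M\ell_n}(\xi)=e^{-|\xi|^2/2}\,\frac{(|\xi|^2/2)^n}{n!}.
\end{equation}
Here $(a)_n=a(a+1)\cdots(a+n-1)$. Let $E_{nm}=\cE^\gamma(\ell_n,\ell_m)$ and
\[
\lambda_k=\int_0^1b(x)\{1-x^k-(1-x)^k\}\,dx,\qquad
d_k=\lambda_k\frac{(3/2+\alpha)_k}{k!}\qquad(k\ge1).
\]

\begin{proposition}\label{p2.2}
For small $p,q$,
\begin{equation}\label{2.4}
\sum_{n,m}E_{nm}\,p^nq^m=2^\alpha c_\gamma\Big(1-\frac{p+q}2\Big)^{\alpha}
\sum_{k\ge2}d_k\,(pq)^k .
\end{equation}
\end{proposition}

\begin{proof}
The left side is $\cE^\gamma(h_p,h_q)$, which is analytic near $p=q=0$. For
$p,q>0$ it is the opposite of \eqref{2.2} with $T_1=1-p$, $T_2=1$ and
$\varphi=h_q$. With $A=1-q+qT_0$, two Gaussian integrations give
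\[
\Psi(z)=A^{-3/2}\,\EE\big[|W|^\gamma e^{-qz|W|^2/2A}\big]
=c_\gamma A^{\alpha}(A+qz)^{-3/2-\alpha}.
\]
Moreover $SA=2-p-q$ and $A+qz(x)=1-(1-x)pq$. Expanding in powers of $pq$
gives \eqref{2.4}.
\end{proof}

Assume now \eqref{1.2} and \eqref{1.3}. For $j\ge2$ we introduce disjoint
blocks of indices, and a tent function on each of them:
\[
B_j=\{n\in\mathbb N;\ |n-j^2|<j\},\qquad
\phi_j(n)=\Big(1-\frac{|n-j^2|}{j}\Big)_+ .
\]
By \eqref{2.3}, the block $B_j$ corresponds to frequencies
$|\xi|=\sqrt2\,j+O(1)$.

\begin{lemma}\label{l2.3}
We have $E_{nm}<0$ for all distinct $n,m\ge2$. Moreover
\begin{align}
-E_{nm}&\ge c\,j^{2s}\qquad(j\ge3,\ n\in B_j,\ m\in B_{j-1}),\label{2.5}\\
\sum_{n,m}E_{nm}\,\phi_j(n)\phi_j(m)&\le C\,j^{2s+2}\qquad(j\ge2).\label{2.6}
\end{align}
\end{lemma}

\begin{proof}
For $k\ge2$ and $x\le1/2$ we have $1-x^k-(1-x)^k\approx\min\{kx,1\}$. Hence
$\lambda_k\approx k^s$ and $d_k\approx k^{s+1/2+\alpha}$. Because
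$0<\alpha<1$, we can write $(1-y)^\alpha=1-\sum_{i\ge1}\omega_iy^i$ with
$0<\omega_i\approx i^{-1-\alpha}$. For $n\ne m$, \eqref{2.4} gives
\[
-E_{nm}=2^\alpha c_\gamma\sum_{k=2}^{\min(n,m)}d_k\,\omega_i\,2^{-i}
\binom{i}{n-k},\qquad i=n+m-2k\ge1 .
\]
This proves the sign. It remains to prove \eqref{2.5} for large $j$. Keep
only the terms with $j^2/4\le k\le j^2/2$. For these, $i\approx j^2$ and
$|n-k-i/2|=|n-m|/2\le2j$, so that $2^{-i}\binom i{n-k}\ge c/j$. Their sum
is at least
$c\,j^2\cdot j^{2s+1+2\alpha}\cdot j^{-2-2\alpha}\cdot j^{-1}=c\,j^{2s}$.

For \eqref{2.6}, write $\phi=\phi_j$ and $h=\sum\phi(n)\ell_n$. Since
$|u|^\gamma\le1+|u|^2$, we have $\cE^\gamma\le\cE^0+\cE^2$. By \eqref{2.4},
\[
\cE^0(h,h)=\sum_k\lambda_k\rho_k\phi(k)^2\le Cj^{2s+2}.
\]
With $\tilde d_k=\lambda_k(5/2)_k/k!\approx k^{s+3/2}$, the same formula
gives
\begin{align*}
\cE^2(h,h)&=6\sum_k\tilde d_k\,\phi(k)\{\phi(k)-\phi(k+1)\}\\
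&=3\sum_k\tilde d_k\{\phi(k)-\phi(k+1)\}^2
+3\sum_k(\tilde d_k-\tilde d_{k-1})\phi(k)^2 .
\end{align*}
The sequence $\lambda_k$ is concave and $\lambda_1=0$. So
$\lambda_k-\lambda_{k-1}\le\lambda_k/(k-1)$, and therefore
$\tilde d_k-\tilde d_{k-1}\le Ck^{s+1/2}$. Each sum has at most $2j$
nonzero terms, and $|\phi(k)-\phi(k+1)|\le1/j$. Both sums are thus bounded
by $Cj^{2s+2}$.
\end{proof}

\section{Lower bounds for the linearized equation}\label{s3}

We recall two estimates of Gressman and Strain \cite{GS}. The operator
$Q(f,f)$ depends only on $b(x)+b(1-x)$, so here and in Section \ref{s4} we
may assume, as they do, that $b$ is supported in $\{x\le1/2\}$. Let
$d(v,w)^2=|v-w|^2+\frac14(|v|^2-|w|^2)^2$,
$\langle v\rangle=(1+|v|^2)^{1/2}$, and
\[
|g|_{N}^2=\int\langle v\rangle^{\gamma+2s}|g|^2dv+
\iint_{d(v,w)\le1}(\langle v\rangle\langle w\rangle)^{\frac{\gamma+2s+1}2}
\frac{|g(v)-g(w)|^2}{d(v,w)^{3+2s}}\,dv\,dw .
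\]
Let $\cH_0\subset\cH$ be the orthogonal complement of $1,v,|v|^2$. Put
$\|h\|_\cV=|\sqrt M\,h|_N$, $\cV=\{h\in\cH_0;\ \|h\|_\cV<\infty\}$ and
$\cN(g,h)=M^{-1}Q(Mg,Mh)$. The coercivity estimate and the main trilinear
estimate of \cite{GS} state that
\begin{equation}\label{3.1}
\cE^\gamma(h,h)\approx\|h\|_\cV^2\quad(h\in\cV),\qquad
|(\cN(g,h),k)_\cH|\le C\|g\|\,\|h\|_\cV\|k\|_\cV .
\end{equation}
In particular $\cL$ generates a semigroup $e^{-t\cL}$ on $\cH_0$, which
preserves radial functions.

The norm $|\cdot|_N$ is locally equivalent to the $H^s$ norm, so truncation
and mollification show that Schwartz functions are dense for it. The
Hermite expansion of a Schwartz function converges in the Schwartz
topology. Hence the $\ell_n$ with $n\ge2$ span a dense subspace of the
radial part of $\cV$.

For $g\in L^1(\RR^3)$, let $\Lambda_jg$ be the mean value of $\hat g$ over
the shell $\{j\le|\xi|/\sqrt2\le j+1\}$. Then $|\Lambda_jg|\le\|g\|_{L^1}$.

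\begin{proposition}\label{p3.1}
Let $h_0=\sum_{n\ge2}a_n^0\ell_n\in\cH$, where the $a_n^0$ are nonnegative
and not all zero. Let $t>0$ and $g=Me^{-t\cL}h_0$. Then $\Lambda_jg>0$ for
large $j$, and as $j\to\infty$:
\begin{enumerate}
\item[(a)] if $s>1/2$, then $\log(1/\Lambda_jg)\le\kappa j+O(1)$;
\item[(b)] for any $s$, $\log(1/\Lambda_jg)\le2j\log j+O(j)$;
\item[(c)] if $a_n^0\ge cn^{-2}$, then
$\log(1/\Lambda_jg)\le\kappa\,t\,j^{2s}+O(\log j)$.
\end{enumerate}
The constant $\kappa$ depends only on $B$.
\end{proposition}

\begin{proof}
Consider the Galerkin system
\[
\rho_n\dot a_n=-\sum_{m=2}^JE_{nm}a_m,\qquad a_n(0)=a_n^0,\qquad 2\le n\le J .
\]
By \eqref{3.1} and the density noted above, each $a_n(t)$ converges, as
$J\to\infty$, to the corresponding coefficient of $e^{-t\cL}h_0$. It is
therefore enough to find lower bounds which do not depend on $J$.

By Lemma \ref{l2.3} the system is cooperative, so $a_n\ge0$. Choose $n_0$
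with $a^0_{n_0}>0$, and let $J\ge n_0$. We have
$\rho_{n_0}\dot a_{n_0}\ge-E_{n_0n_0}a_{n_0}$ and, for $n\ne n_0$,
$\rho_n\dot a_n\ge-E_{nn}a_n+|E_{nn_0}|a_{n_0}$. Hence each $a_n$ has a
positive lower bound on compact subsets of $(0,\infty)$, uniformly in $J$.

Let $Z_j=\sum_n\rho_n\phi_j(n)^2\approx j^2$. The numbers
$\pi_j(n)=\rho_n\phi_j(n)^2/Z_j$ form a probability on $B_j$, and
$\pi_j(n)\approx\phi_j(n)^2/j$. For the blocks contained in $[2,J]$ we
consider the geometric means
\[
Y_j=\exp\Big(\sum_n\pi_j(n)\log a_n\Big),\qquad
Z_j\frac{\dot Y_j}{Y_j}=-\sum_{n\in B_j}\sum_{m=2}^JE_{nm}\,\phi_j(n)^2\frac{a_m}{a_n}.
\]
For distinct $n,m\in B_j$ we have $E_{nm}<0$ and
\[
\phi_j(n)^2\frac{a_m}{a_n}+\phi_j(m)^2\frac{a_n}{a_m}\ge2\phi_j(n)\phi_j(m).
\]
So, by \eqref{2.6}, the terms with $m\in B_j$ contribute at least
$-Cj^{2s+2}$. All other terms are nonnegative. By \eqref{2.5} and Jensen's
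inequality, those with $m\in B_{j-1}$ contribute at least
\[
c\,j^{2s+2}\sum_{n,m}\pi_j(n)\pi_{j-1}(m)\frac{a_m}{a_n}
\ge c\,j^{2s+2}\,\frac{Y_{j-1}}{Y_j}.
\]
We arrive at the linear inequality
\begin{equation}\label{3.2}
\dot Y_j\ge j^{2s}\,(c_0Y_{j-1}-C_0Y_j),\qquad j\ge3,
\end{equation}
where $c_0,C_0>0$ depend only on $B$.

If $Y_{j-1}\ge y$ on an interval $[t',t]$, then \eqref{3.2} gives
\[
Y_j\ge y\,\frac{c_0}{C_0}\big(1-e^{-C_0j^{2s}\delta_j}\big)
\qquad\text{on }[t'+\delta_j,t]
\]
for any $\delta_j>0$. Take a summable sequence $\delta_j$, choose $j_0$
with $\sum_{j>j_0}\delta_j<t/2$, and iterate, starting from a lower bound
for $Y_{j_0}$ on $[t/2,t]$. If $s>1/2$ we may take $\delta_j=j^{-2s}$. Each
step then loses a fixed factor, and $Y_j(t)\ge c\,e^{-\kappa j}$. For any
$s$ we may take $\delta_j=j^{-2}$. Each step then loses a factor $cj^{-2}$,
and $Y_j(t)\ge e^{-2j\log j-Cj}$. In case (c), \eqref{3.2} gives directly
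$Y_j(t)\ge cj^{-4}e^{-C_0tj^{2s}}$.

These bounds pass to the limit $J\to\infty$. By \eqref{2.3}, $\hat g(\xi)$
is the average of the nonnegative numbers $a_n(t)$ for the Poisson law of
parameter $|\xi|^2/2$. On the $j$th shell this law gives weight at least
$c/j$ to every $n\in B_j$. Hence
\[
\Lambda_jg\ge c\sum_n\pi_j(n)a_n(t)\ge c\,Y_j(t),
\]
and the three estimates follow.
\end{proof}

\section{Failure of ultra-analytic smoothing near equilibrium}\label{s4}

The estimates of Section \ref{s3} concern exponentially small quantities,
which the nonlinear terms may exceed by far. We therefore transfer them by
holomorphy. With $f=M(1+h)$, equation \eqref{1.1} becomes
\begin{equation}\label{4.1}
\partial_th+\cL h=\cN(h,h),\qquad h|_{t=0}=h_0\in\cH_0 .
\end{equation}
We now allow complex valued functions.

\begin{lemma}\label{l4.1}
There is $\eps_0>0$ such that, for $\|h_0\|<\eps_0$, problem \eqref{4.1}
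has a solution $h(t)=\mathcal S_t(h_0)$ in
$\mathcal X=C_b([0,\infty);\cH_0)\cap L^2(0,\infty;\cV)$, with
$\|h(t)\|\le1$. It is unique in $\mathcal X$. The map $h_0\mapsto h$ is
holomorphic, and the differential of $\mathcal S_t$ at $0$ is $e^{-t\cL}$.
\end{lemma}

\begin{proof}
By \eqref{3.1}, the solution of $\partial_th+\cL h=F$ satisfies
$\|h\|_{\mathcal X}\le C(\|h_0\|+\|F\|_{L^2(\cV')})$, and
$\|\cN(g,h)\|_{L^2(\cV')}\le C\|g\|_{\mathcal X}\|h\|_{\mathcal X}$. Also
$\cN(h,h)$ annihilates the collision invariants. So the Picard iterates
converge in $\mathcal X$, uniformly on a small ball. They are polynomials
in $h_0$ with linear part $e^{-t\cL}h_0$. If $\tilde h\in\mathcal X$ is
another solution, then $w=h-\tilde h$ satisfies
\[
\frac d{dt}\|w\|^2+c\|w\|_\cV^2\le
C\|h\|\,\|w\|_\cV^2+C\|w\|\,\|\tilde h\|_\cV\|w\|_\cV .
\]
Since $\|h\|$ is small, Gronwall's lemma gives $w=0$.
\end{proof}

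By \cite[Theorem 1.1]{GS}, applied to data independent of the position, a
small real $h_0\in\cH_0$ with $1+h_0\ge0$ has a solution in $\mathcal X$
with $1+h\ge0$. By uniqueness it is the solution of Lemma \ref{l4.1}. We
fix $\eps_1\le\min\{\eps_0/12,1/2\}$ so small that this applies to all data
in $\cD$.

\begin{lemma}\label{l4.2}
Let $F$ be holomorphic in the unit disc, with $|F|\le1$. For
$|\zeta_0|\le1/2$,
\[
\int_0^{1/2}\log\frac1{|F(\zeta)|}\,d\zeta\le C\log\frac1{|F(\zeta_0)|},
\]
where $C$ is an absolute constant. In particular the integral is at most
$C\log(2/|F'(0)|)$.
\end{lemma}

\begin{proof}
We may assume $F\not\equiv0$. Then $-\log|F|$ is the sum of a nonnegative
harmonic function and of the Green functions
$G(\zeta,a)=\log|(1-\bar a\zeta)/(\zeta-a)|$ of the zeros $a$ of $F$. For
the harmonic part, use Harnack's inequality. For the other terms,
\[
\int_0^{1/2}G(\zeta,a)\,d\zeta\le C(1-|a|)\le C'G(\zeta_0,a).
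\]
Finally, by Cauchy's inequality, $|F(\zeta_0)|\ge|F'(0)|/2$ at some point
with $|\zeta_0|=1/2$.
\end{proof}

For a positive sequence $w=(w_j)$ tending to infinity and $\|f\|_{L^1}\le2$,
define
\[
\varrho_w(f)=\liminf_{j\to\infty}\frac1{w_j}\log\frac2{|\Lambda_jf|}\in[0,\infty].
\]
If $e^{r|D_v|^\beta}f\in L^2$, the Cauchy--Schwarz inequality gives
$|\Lambda_jf|\le Ce^{-rj^\beta}$. Thus
\begin{equation}\label{4.2}
R_\beta(f)\le\varrho_w(f)\qquad\text{for }w_j=j^\beta .
\end{equation}

\medskip\noindent\textbf{End of proof of Theorem \ref{th1}.}
Let $h_0$ be as in Proposition \ref{p3.1}, with $\|h_0\|\le2$. Put
$f^\eps(t)=M(1+\mathcal S_t(\eps h_0))$ and $g=Me^{-t\cL}h_0$. By Lemma
\ref{l4.1}, the functions
$F_j(\zeta)=\frac12\Lambda_jf^{2\eps_1\zeta}(t)$ are holomorphic in the
unit disc and bounded by $1$, and $F_j'(0)=\eps_1\Lambda_jg$. Lemma
\ref{l4.2} and Fatou's lemma yield
\begin{equation}\label{4.3}
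\int_0^{\eps_1}\varrho_w\big(f^\eps(t)\big)\,d\eps\le
C\eps_1\limsup_{j\to\infty}\frac1{w_j}\log\frac1{\Lambda_jg}.
\end{equation}
The datum of the theorem corresponds to $h_0=\ell_2$, for which
$\|\ell_2\|^2=15/8$ and $\ell_2\ge-5/4$.

If $s>1/2$, take $w_j=j$. Then \eqref{4.2}, \eqref{4.3} and Proposition
\ref{p3.1}(a) prove (i). For any $s$, take $w_j=j\log j$. By Proposition
\ref{p3.1}(b), $\varrho_w(f^\eps(t))<\infty$ for almost every $\eps$. An
ultra-analytic function has $\varrho_w=\infty$, and this proves (ii). \qed

\medskip\noindent\textbf{End of proof of Theorem \ref{th2}.}
Let $\beta=\min\{1,2s\}$ and $w_j=j^\beta$. We first apply \eqref{4.3} to
\[
h^\sharp=\sum_{n\ge2}\frac{\ell_n}{(n+1)(n+2)}
=\int_0^1(1-p)\,h_p\,dp-\frac12-\frac{\ell_1}6 .
\]
We have $\|h^\sharp\|\le1$. Also $h^\sharp\ge-3/4$, because $h_p>0$ and
$\ell_1\le3/2$. By part (a) or part (c) of Proposition \ref{p3.1}, the
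right side of \eqref{4.3} is finite for each $t>0$. By Fubini's theorem
there is $h^*=\eps h^\sharp$ such that $M(1+h^*)\in\cD$ and the
corresponding solution $f^*$ has $\varrho_w(f^*(t))<\infty$ for almost
every $t$.

Now let $M(1+h_0)\in\cD$ be arbitrary. Let $f_\zeta$ be the solution with
datum $M(1+h_0+2\zeta(h^*-h_0))$. It is holomorphic in $|\zeta|<1$, and its
datum is in $\cD$ for $0\le\zeta\le1/2$. Lemma \ref{l4.2} with
$\zeta_0=1/2$ and Fatou's lemma give
\[
\int_0^{1/2}\varrho_w(f_\zeta(t))\,d\zeta\le C\varrho_w(f^*(t)).
\]
So for almost every $\zeta\in(0,1/2)$ we have
$R_\beta(f_\zeta(t))<\infty$ for almost every $t$. Data with this property
are therefore dense in $\cD$.

For an integer $n\ge1$, let $\cD_n$ be the set of data in $\cD$ for which
\[
\big\{t\in[0,n];\ \|e^{\langle D_v\rangle^{\beta+1/n}}f(t)\|_{L^2}\le n\big\}
\]
has measure at least $1/n$. For fixed $t$ this norm is a lower
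semicontinuous function of the datum, so $\cD_n$ is closed by Fatou's
lemma. By the density just proved, $\cD_n$ has empty interior. If
$f(t)\in\bigcup_{\nu<1/\beta}G^\nu$ for a set of times of positive measure,
then the datum lies in some $\cD_n$. Baire's theorem finishes the proof.
\qed

\section{Radially symmetric solutions far from equilibrium}\label{s5}

In this section $B$ is as in Theorem \ref{th3}, and we put $s=0$ in case
(a). Thus $s+\alpha<1$. Constants may depend on $B$ and $T^*$.

We first express \eqref{2.2} in terms of $\psi(T)=\int M_T\,\varphi\,dv$.
With $k_\alpha=2^\alpha\alpha/\Gamma(1-\alpha)$ we have
\[
|u|^\gamma=k_\alpha\int_0^\infty\big(1-e^{-\lambda|u|^2/2}\big)
\frac{d\lambda}{\lambda^{1+\alpha}},\qquad
e^{-\lambda|u|^2/2}M(u)=y^{3/2}M_y(u),\quad y=\frac1{1+\lambda}.
\]
Consequently
\begin{equation}\label{5.1}
\Psi(z)=k_\alpha\int_0^1\big\{\psi(T_0+z)-y^{3/2}\psi(T_0+yz)\big\}
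\frac{y^{\alpha-1}}{(1-y)^{1+\alpha}}\,dy .
\end{equation}
Put $\chi(y)=y^{\alpha+1/2}\psi(T_0+y)$ for $y>0$, and $\chi(y)=0$ for
$y\le0$. Since $\int_0^1(y^{\alpha-1}-1)(1-y)^{-1-\alpha}dy=1/\alpha$,
formula \eqref{5.1} is equivalent, for $z>0$, to
\begin{equation}\label{5.2}
\Psi(z)=k_\alpha z^{-1/2}\int_{-\infty}^z
\frac{\chi(z)-\chi(y)}{(z-y)^{1+\alpha}}\,dy .
\end{equation}

Let $s+\alpha<\vartheta\le1$, and let $\psi$ be any function on $[0,T^*]$
with finite H\"older seminorm $[\psi]_\vartheta$. We define $\Psi$ by
\eqref{5.1}, and we define $\cA\psi(T_1,T_2)$ to be the right side of
\eqref{2.2}, with $\cA\psi(0,0)=0$. The bracket in \eqref{5.1} equals
\[
(1-y^{3/2})\psi(T_0+z)+y^{3/2}\{\psi(T_0+z)-\psi(T_0+yz)\}.
\]
Between two points $z,z'$, the last difference changes by at most
$C[\psi]_\vartheta\min\{|z-z'|,1-y\}^\vartheta$. Hence
$|\Psi(z)-\Psi(z')|\le C[\psi]_\vartheta|z-z'|^{\vartheta-\alpha}$. It
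follows that $\cA\psi$ is continuous on $[0,T^*]^2$ and that
\begin{equation}\label{5.3}
|\cA\psi|\le C_\vartheta\,[\psi]_\vartheta .
\end{equation}
The next statement is a positive maximum principle for $\cA$.

\begin{proposition}\label{p5.1}
Let $0\le T_1<T_2\le T^*$. If $\psi\ge0$ is Lipschitz and
$\psi(T_1)=\psi(T_2)=0$, then
\begin{equation}\label{5.4}
\cA\psi(T_1,T_2)\ge c\,S^\alpha(T_2-T_1)^2
\int_{T_0}^{T_1}(T-T_0)^{\alpha+1/2}\psi(T)\,dT\ge0 .
\end{equation}
\end{proposition}

\begin{proof}
Mollify $(\psi-\eta)_+$, let $\eta\to0$, and use \eqref{5.3} with
$\vartheta<1$. This reduces us to the case where $\psi$ is smooth and
vanishes near $T_1$ and $T_2$. Values above $T_2$ play no role, so by
linearity there are two cases. Note that $z_2-z_1=T_2-T_1$.

\emph{Case 1: $\psi$ is supported below $T_1$.} For $z_1\le z\le z_2$,
\eqref{5.2} reads
\[
\Psi(z)=-k_\alpha\int_0^{z_1}\chi(y)\,z^{-1/2}(z-y)^{-1-\alpha}\,dy .
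\]
The second derivative in $z$ of $z^{-1/2}(z-y)^{-1-\alpha}$ is at least
$\frac34(T^*)^{-7/2-\alpha}$. So $\Psi''\le-c\int\chi$, and the bracket in
\eqref{2.2} is at least $c\,x(1-x)(z_2-z_1)^2\int\chi$. This gives
\eqref{5.4}.

\emph{Case 2: $\psi$ is supported in $(T_1,T_2)$.} We must show that
$\cA\psi\ge0$. Let $\tilde\chi(x)=\chi(z_2-x(z_2-z_1))$ for $x\ge0$. This
function is smooth, nonnegative and supported in $(0,1)$. By \eqref{5.2},
$\Psi(z(1-x))$ is a positive constant times $w(x)F(x)$, where
\[
w(x)=\Big(1-\frac{z_2-z_1}{z_2}\,x\Big)^{-1/2},\qquad
F(x)=\frac{\alpha}{\Gamma(1-\alpha)}\int_x^\infty
\frac{\tilde\chi(x)-\tilde\chi(y)}{(y-x)^{1+\alpha}}\,dy .
\]
The function $F$ is smooth and vanishes near $x=1$, and
\[
F(0)=-\frac{\alpha}{\Gamma(1-\alpha)}\int_0^1x^{-1-\alpha}\tilde\chi\,dx\le0 .
\]
The formula for the fractional derivative of a power gives, for $a>\alpha$,
\begin{equation}\label{5.5}
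\int_0^1x^{a-1}F\,dx=\frac{\Gamma(a)}{\Gamma(a-\alpha)}
\int_0^1x^{a-\alpha-1}\tilde\chi\,dx\ge0 .
\end{equation}
Up to a positive factor, $\cA\psi$ equals
\[
\int_0^1b(x)\{w(x)F(x)-F(0)\}\,dx+\int_0^1b(1-x)\,w(x)F(x)\,dx .
\]
Both $w(x)$ and $b(1-x)$ are power series with nonnegative coefficients,
and $w(0)=1$. So the second integral is nonnegative by \eqref{5.5}. If
$b=1$, the same is true of the first.

If $b=x^{-1-s}$, expand $w$ in the first integral. The powers $x^i$ with
$i\ge1$ give nonnegative terms, by \eqref{5.5} with $a=i-s>\alpha$. For the
remaining term, continue the identity in \eqref{5.5} analytically to
$a=-s$. This gives
\[
\int_0^1\frac{F(x)-F(0)}{x^{1+s}}\,dx=\frac1s\int_0^1
\frac{\tilde\chi(x)}{x^{1+\alpha}}
\Big\{\frac{(s+\alpha)\Gamma(1-s)}{\Gamma(1-s-\alpha)}\,x^{-s}
-\frac{\alpha}{\Gamma(1-\alpha)}\Big\}dx .
\]
As $x^{-s}\ge1$, it suffices to show that
\[
P:=\frac{\Gamma(1-s)\Gamma(1-\alpha)}{\Gamma(1-s-\alpha)}
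=\prod_{n\ge1}\Big(1-\frac{s\alpha}{(n-s)(n-\alpha)}\Big)
\ge\frac{\alpha}{s+\alpha}.
\]
The hypothesis $2\alpha\le1-s$ gives $s+\alpha\le1-\alpha$. Therefore
\[
(s+\alpha)\sum_{n\ge1}\frac{\alpha}{(n-s)(n-\alpha)}
\le\frac{\alpha}{1-s}+\alpha(1-\alpha)\frac{\pi^2}6\le\frac12+\frac{\pi^2}{24}<1,
\]
and so $P\ge1-s/(s+\alpha)$, as required.
\end{proof}

\begin{proposition}\label{p5.2}
Let $\mu_0$ be as in Theorem \ref{th3}. There is a weakly continuous family
$(\mu_t)_{t\ge0}$ of probability measures on $[0,T^*]$, starting from
$\mu_0$, such that for every Lipschitz function $\psi$
\begin{equation}\label{5.6}
\frac d{dt}\int\psi\,d\mu_t=\frac12\iint\cA\psi(T_1,T_2)\,\mu_t(dT_1)\mu_t(dT_2).
\end{equation}
The integral $\int T\,d\mu_t$ is constant, and $\int T^{-3/2}d\mu_t$ does
not increase. If $\mu_0$ is not a Dirac mass, then no $\mu_t$ is a Dirac
mass.
\end{proposition}

\begin{proof}
Let $\tau_k=kT^*/n$ for $0\le k\le n$, and let $e_k$ be the piecewise affine
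hat functions of this grid. Consider the system
\[
\dot m_k=\frac12\sum_{i,j}m_im_j\,\cA e_k(\tau_i,\tau_j),\qquad
m_k(0)=\int e_k\,d\mu_0 .
\]
Note that $\cA\psi$ is symmetric and vanishes on the diagonal. By
Proposition \ref{p5.1}, $\cA e_k(\tau_i,\tau_j)\ge0$ when $i,j\ne k$, so the
$m_k$ remain nonnegative. Their sum is constant, because $\sum e_k=1$ and
$\cA1=0$. Hence $\mu^n_t=\sum m_k(t)\delta_{\tau_k}$ is a probability
measure for all $t\ge0$.

It satisfies \eqref{5.6} with $\cA\psi$ replaced by $\cA\Pi_n\psi$, where
$\Pi_n$ is piecewise affine interpolation. For Lipschitz $\psi$ and
$\vartheta<1$ we have $[\Pi_n\psi]_1\le[\psi]_1$ and
$[\Pi_n\psi-\psi]_\vartheta\to0$. By \eqref{5.3} and Ascoli's theorem, a
subsequence of $\mu^n$ converges to a solution of \eqref{5.6}.

We now use three test functions. For $\psi=T$, the function $\Psi$ is
affine, so $\cA\psi=0$. For $\psi=(T+\eta)^{-3/2}$, which corresponds to
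$\varphi=(2\pi)^{3/2}M_\eta$, the function
\[
\Psi(z)=c_\gamma(T_0+\eta)^\alpha(T_0+\eta+z)^{-3/2-\alpha}
\]
is convex. So $\cA\psi\le0$, and we let $\eta\to0$. For $\psi=T^2$, the
function $\Psi$ is quadratic and $|\cA\psi|\le C(T_1-T_2)^2$. The variance
$V$ of $\mu_t$ therefore satisfies $\dot V\ge-CV$.
\end{proof}

It remains to show that $\mu_t$ charges very low temperatures. The
following lemma describes one step of the cooling. We fix $\lambda\ge1$
such that $|\cA\psi|\le\lambda[\psi]_1$ for all Lipschitz $\psi$.

\begin{lemma}\label{l5.3}
Let $0<r\le1$ and $0<\delta\le r/\lambda$. Let $I_1,I_2\subset(0,T^*]$ be
compact intervals and let $J=[\tau-2r,\tau+2r]$. Assume that for all
$T_1\in I_1$ and $T_2\in I_2$,
\[
T_1+r\le T_2,\qquad J\subset[T_0,T_1].
\]
If $\mu_t(I_1)\ge m$ and $\mu_t(I_2)\ge m$ for $t_0\le t\le t_0+\delta$,
then $\mu_{t_0+\delta}(J)\ge c\,\delta\,r^6m^2$.
\end{lemma}

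\begin{proof}
We use the expanding tent $\psi_t(T)=(r+\lambda(t-t_0)-|T-\tau|)_+$. It is
$1$-Lipschitz in $T$, continuous in $t$ for the seminorms
$[\,\cdot\,]_\vartheta$ with $\vartheta<1$, and bounded by $2r{\bf 1}_J$.
By \eqref{5.3} and \eqref{5.6}, the Lipschitz function
$t\mapsto\int\psi_t\,d\mu_t$ has a right derivative, which is at least
\[
\lambda\,\mu_t(\{\psi_t>0\})+\frac12\iint\cA\psi_t\,d\mu_t\,d\mu_t .
\]
The pairs for which $\psi_t(T_1)>0$ or $\psi_t(T_2)>0$ contribute at least
$-\lambda\mu_t(\{\psi_t>0\})$ to the second term. For all other pairs,
$\cA\psi_t\ge0$ by Proposition \ref{p5.1}.

On $I_1\times I_2$ we have $S\ge r$ and $T_2-T_1\ge r$, and also
$T-T_0\ge r$ whenever $|T-\tau|\le r$. So \eqref{5.4} gives
$\cA\psi_t\ge c\,r^{2\alpha+9/2}\ge c\,r^7$ there. Integrating in time, we
obtain $2r\,\mu_{t_0+\delta}(J)\ge c\,\delta\,r^7m^2$.
\end{proof}

\medskip\noindent\textbf{End of proof of Theorem \ref{th3}.}
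Let $f(t)=\int M_T\,\mu_t(dT)$, with $\mu_t$ from Proposition \ref{p5.2}.
Since
\[
\int(2\pi T)^{-3/2}d\mu_t\le\int(2\pi T)^{-3/2}d\mu_0=\|f_0\|_{L^\infty},
\]
the measure $\mu_t$ has no atom at $0$, and
$\|f(t)\|_{L^\infty}\le\|f_0\|_{L^\infty}$. For
$\varphi\in C_c^\infty(\RR^3)$, the function $\psi(T)=\int M_T\varphi\,dv$
is Lipschitz. By Lemma \ref{l2.1}, equation \eqref{5.6} for this $\psi$ is
the weak form of \eqref{1.1}. The mass is $1$, the momentum is $0$, and the
energy $3\int T\,d\mu_t$ is constant.

Suppose that $f_0$ is not a Maxwellian, and fix $t>0$. From now on,
constants may depend on $t$ and on the solution. The support of $\mu_t$
contains two points $0<a<a'$, and $aa'/(a+a')<a$. Choose small compact
neighborhoods $I_1,I_2$ of $a,a'$ in $[0,T^*]$. There is then an open
interval $K$ contained in $[T_0,T_1]$ for all $T_1\in I_1$, $T_2\in I_2$.
By weak continuity, $\mu_{t'}(I_1)$ and $\mu_{t'}(I_2)$ are bounded below
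for $t'$ near $t$.

Choose $\tau_0\in K$, then a small $r_0\le\tau_0/30$, and then a small
$\delta_0\le r_0/\lambda$. Define
\begin{gather*}
r_k=4^{-k}r_0,\qquad\delta_k=4^{-k}\delta_0,\qquad
\tau_{k+1}=\tfrac12\tau_k+12r_{k+1},\\
I_1^k=[\tau_k-12r_k,\tau_k-8r_k],\qquad I_2^k=[\tau_k-4r_k,\tau_k].
\end{gather*}
Then $\tau_0\le2^k\tau_k\le2\tau_0$. Let $m_k$ be the infimum of
$\mu_{t'}(I_i^k)$ over $i=1,2$ and $t'\in[t-\delta_k,t]$. Since $r_0$ is
small, $I_1^0$ and $I_2^0$ lie in $K$, and Lemma \ref{l5.3} gives $m_0>0$.

For $T_i\in I_i^k$ we have $T_0\le\tau_k/2$ and
$T_1\ge\tau_k-12r_k\ge\tau_{k+1}$. So both intervals $I_i^{k+1}$ lie in
$[T_0,T_1]$. Moreover $2\delta_{k+1}\le\delta_k$. Lemma \ref{l5.3}, with
$r=r_{k+1}$ and $\delta=\delta_{k+1}$, yields
\[
m_{k+1}\ge c\,4^{-7k}\,m_k^2 .
\]
Thus the increments of $2^{-k}\log(1/m_k)$ are at most $C(1+k)2^{-k}$, and
so $m_k\ge e^{-C2^k}$. Finally, for every $k$,
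\[
\hat f(t,\xi)=\int e^{-T|\xi|^2/2}\mu_t(dT)\ge m_k\,e^{-\tau_k|\xi|^2/2}
\ge\exp\big(-C2^k-\tau_02^{-k}|\xi|^2\big).
\]
Choosing $k$ with $2^k\le1+|\xi|<2^{k+1}$ gives \eqref{1.4}. \qed

\end{document}
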